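# Composition and Inversion of Schema Mappings Capture the Arithmetical Monotone Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Composition and inversion are the two central operators on schema mappings, and it is a long-standing question which mapping language is closed under both. We show that no effective language is. Every class that contains the global-as-view mappings and is closed under composition and maximum recovery expresses all monotone queries in the arithmetical hierarchy, and this bound is exact. The same holds for the relaxed operators that only preserve conjunctive queries, provided that mappings are determined by their certain answers. Without this proviso, closure under the relaxed operators still rules out finite universal solutions.

## 1 Introduction

A *schema mapping* describes how the instances of one database schema relate to those of another. Model management treats mappings as data and combines them with algebraic operators (Bernstein 2003). The best studied are *composition* and *inversion*. When the source of a mapping evolves, for example, one obtains the new mapping by inverting the evolution step and composing the result with the old mapping. To repeat such steps, one needs a language that contains the results of both operators.

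The usual starting point is the language of *source-to-target tuple-generating dependencies* (st-tgds) (Fagin, Kolaitis, Miller, and Popa 2005), which is closed under neither. Its closure under composition alone is the language of *SO tgds* (Fagin, Kolaitis, Popa, and Tan 2005). For inversion, the first proposals (Fagin 2007; Fagin et al. 2008) leave some st-tgds without an inverse. *Maximum recoveries* exist for all of them, but need disjunction (Arenas, Pérez, and Riveros 2009). This leads to the following question (Arenas et al. 2009a; 2013):

*Is there a mapping language that contains the st-tgds and is closed under both composition and inversion?*

Some SO tgds have no maximum recovery at all (Arenas et al. 2013). One can therefore ask for closure only where inverses exist, or relax the operators so that they need only preserve the answers to conjunctive queries (CQs) (Madhavan and Halevy 2003; Arenas et al. 2009b; 2012). The closest earlier work follows the second route: *plain SO tgds* are closed under CQ-composition and always have maximum recoveries, but these are written in a larger language (Arenas et al. 2013). Results of this kind concern particular languages and leave room for a richer one. We consider all languages at once and show:

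*Closure under composition and inversion forces a mapping language to express exactly the arithmetical monotone queries.*

This holds already if we start from st-tgds without existential quantifiers. It holds on the first route without further assumptions. On the second route, it holds for languages whose mappings are determined by their certain answers, as st-tgds and plain SO tgds are. In particular, no such language fits into second-order logic or has decidable query answering.

For the remaining languages on the second route, we show that closure is incompatible with finite universal solutions. We also give a counterexample to a published closure theorem for tgds with inequalities.

## 2 Preliminaries

**Instances and Queries.** A *schema* $S$ is a finite set of relation symbols, each with an arity $\ge 0$. An *instance* over $S$ is a finite set of facts with values in $\mathbb N$. We write $\mathrm{Inst}(S)$ for the set of instances, $\mathrm{adom}(I)$ for the set of values in $I$, and $K_S$ for the restriction of an instance $K$ to $S$.

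A *monotone query* is a set $Q\subseteq \mathrm{Inst}(S)$ that is closed under isomorphisms and supersets and does not contain $\emptyset$. Here we require $S$ to have only relations of positive arity. A set of finite objects is *arithmetical* if it lies in some level $\Pi^0_n$ of the arithmetical hierarchy.

A CQ is an existentially quantified, non-empty conjunction of relational atoms over variables. An *assertion* is a CQ whose free variables have been replaced by values. For a set $\mathcal K$ of instances, $\mathrm{Th}(\mathcal K)$ is the set of assertions true in all its members. For a set $\Theta$ of assertions, $\mathrm{Mod}(\Theta)$ is the set of instances that satisfy $\Theta$. We call $\mathcal K$ *saturated* if it has the form $\mathrm{Mod}(\Theta)$, or equivalently if $\mathcal K=\mathrm{Mod}(\mathrm{Th}(\mathcal K))$.

**Mappings.** A *mapping* from $S$ to $T$ is a relation $M\subseteq\mathrm{Inst}(S)\times \mathrm{Inst}(T)$. The *solutions* for $I$ form the set $M(I)=\{J\mid (I,J)\in M\}$, and $\mathrm{dom}(M)$ consists of the instances that have a solution. The assertions in $\mathrm{Th}(M(I))$ are *certain* for $I$. Two mappings are *CQ-equivalent* if they have the same certain assertions for every $I$. A mapping *expresses* $Q$ if a nullary target fact $\mathsf{Goal}$ is certain exactly for the instances in $Q$.

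A mapping $M$ is *saturated* if every $M(I)$ is. Every mapping is CQ-equivalent to exactly one saturated mapping. Mappings given by st-tgds or plain SO tgds are saturated, since their solutions are the instances into which the result of the chase maps.

A function $F\colon\mathrm{Inst}(S)\to\mathrm{Inst}(T)$ that is monotone with respect to $\subseteq$ defines the saturated mapping
$$[F]=\{(I,J)\mid F(I)\subseteq J\}.$$
A *GAV function* is given by finitely many rules $\beta\to R(\vec x)$, where $R\in T$ and $\beta$ is a non-empty conjunction of $S$-atoms containing $\vec x$. It returns the facts obtained by applying all rules once. It is *simple* if no relation occurs in the heads of two rules. For a GAV function $F$, we call $[F]$ a *GAV (global-as-view) mapping*. These are the mappings given by st-tgds without existential quantifiers.

**Composition and Inversion.** The composition $M\circ N$ is the relational product, with $M$ applied first. Consider mappings $M$ from $S$ to $T$ and $M'$ from $T$ to $S$, and let $I$ range over $\mathrm{dom}(M)$.

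- $M'$ is a *recovery* of $M$ if $I\in(M\circ M')(I)$ for all $I$. It is a *maximum recovery* if, moreover, $M\circ M'\subseteq M\circ M''$ for every recovery $M''$.
- $M'$ is a *CQ-recovery* of $M$ if $\mathrm{Th}((M\circ M')(I))\subseteq \mathrm{Th}(\{I\})$ for all $I$. It is a *CQ-maximum recovery* if, moreover, $\mathrm{Th}((M\circ M'')(I))\subseteq\mathrm{Th}((M\circ M')(I))$ for all $I$ and every CQ-recovery $M''$.

Inverses are not unique, but their effect on a round trip is. Let
$$\mathrm{Back}_M(I)=\{K\in\mathrm{dom}(M)\mid M(K)\subseteq M(I)\}.$$
The next fact is essentially known (Arenas, Pérez, and Riveros 2009; Arenas et al. 2012). We include the short proof.

**Fact 1.** *$M'$ is a maximum recovery of $M$ iff $(M\circ M')(I)=\mathrm{Back}_M(I)$ for all $I\in\mathrm{dom}(M)$. It is a CQ-maximum recovery iff $\mathrm{Th}((M\circ M')(I))=\mathrm{Th}(\mathrm{Back}_M(I))$ for all such $I$.*

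*Proof.* If $K\in\mathrm{Back}_M(I)$, then $(M\circ M')(K)\subseteq(M\circ M')(I)$. Hence every recovery satisfies $\mathrm{Back}_M(I)\subseteq(M\circ M')(I)$, and every CQ-recovery satisfies $\mathrm{Th}((M\circ M')(I))\subseteq\mathrm{Th}(\mathrm{Back}_M(I))$.

These bounds are attained for each single $I$. Let $M''(J)$ be $\mathrm{Back}_M(I)$ if $J\in M(I)$, and $\mathrm{Inst}(S)$ otherwise. Every $K\in\mathrm{dom}(M)$ lies in $\mathrm{Back}_M(I)$ or has a solution outside $M(I)$. So $M''$ is a recovery, and thus a CQ-recovery, with $(M\circ M'')(I)=\mathrm{Back}_M(I)$.

Finally, $I\in\mathrm{Back}_M(I)$, so the stated equalities imply that $M'$ is a recovery or a CQ-recovery, respectively. ∎

In particular, $\mathrm{Back}_{[F]}(I)=\{K\mid F(I)\subseteq F(K)\}$. Thus $\{(F(K),K)\mid K\in\mathrm{Inst}(S)\}$ is both a maximum and a CQ-maximum recovery of $[F]$.

**Definition 1.** Let $\mathcal L$ be a class of mappings that contains all GAV mappings.

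- $\mathcal L$ is *closed* if it is closed under composition and contains a maximum recovery of each member that has one.
- $\mathcal L$ is *CQ-closed* if it contains, up to CQ-equivalence, the composition of any two composable members, and contains a CQ-maximum recovery of each member that has one.
- $\mathcal L$ is *saturated* if all its members are.

**Remarks on our Notation.** We impose no syntax on $\mathcal L$, and the operators need not be computable. Source and target schemas may share symbols, which are then understood as separate copies. A GAV function *copies* a relation $R$ if it has the rule $R(\vec x)\to R(\vec x)$. A rule with body atoms $\mathsf{Dom}(x)$ abbreviates the finitely many rules in which each such atom is replaced by a source atom with $x$ in one position and fresh variables elsewhere. Many works distinguish constants from nulls. We use a single kind of value, as none of our constructions needs nulls.

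## 3 On the Expressivity of Round Trips

Throughout Sections 3–5, $\mathcal L$ is a fixed class that is either closed, or saturated and CQ-closed. A monotone function $F$ is *available* if $[F]\in\mathcal L$. A monotone query $Q$ is *available* if the function
$$F_Q(I)=I\cup\{\mathsf{Goal}\mid I\in Q\}$$
is available. In this case $[F_Q]$ expresses $Q$. It also passes its input on, which will allow us to invert it again.

We first show that inversion can guess relations. A *guess program* $\Phi$ over $S$ is a finite set of clauses
$$\alpha\to \ell_1\vee\dots\vee\ell_s\qquad(s\ge 1).$$
Here $\alpha$ is a possibly empty conjunction of $S$-atoms and inequalities, and the $\ell_i$ are literals over fresh *guessed* relations of positive arity. We also write guessed literals in premises, with the obvious meaning.

An instance $I$ *satisfies* $\Phi$ if the guessed relations can be interpreted so that all clauses hold, with variables ranging over $\mathrm{adom}(I)$. This is monotone SNP with inequality (Feder and Vardi 1998). Let $\mathrm{Unsat}(\Phi)$ be the set of instances that do not satisfy $\Phi$. It is a monotone query, because a successful guess can be restricted to any subinstance and $\emptyset$ satisfies $\Phi$.

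**Theorem 2.** *For every guess program $\Phi$, the query $\mathrm{Unsat}(\Phi)$ is available.*

The proof has four steps. We isolate the way in which we use the two operators, obtain inequality, treat programs with one guessed relation, and then reduce to that case.

**Combining the Operators.** The following lemma is the only place in Sections 3–5 where the closure of $\mathcal L$ is used.

**Lemma 3.**

1. *If $F$ and $G$ are available and composable, then $I\mapsto G(F(I))$ is available.*
2. *Let $G$, $F$ and $H$ be available, where the target schema of $G$ is the source schema of both $F$ and $H$. Put*
$$\mathcal K_I=\{K\mid F(G(I))\subseteq F(K)\}.$$
*Let $E$ be a monotone function such that $E(I)$ is the least element of $\{H(K)\mid K\in\mathcal K_I\}$ for every $I$. If $H$ is a simple GAV function, or if all $\mathcal K_I$ are saturated, then $E$ is available.*

*Proof.* CQ-equivalent saturated mappings are equal. Hence, for either kind of class, $\mathcal L$ contains every composition of two members that is saturated. This proves (1), since $[F]\circ[G]=[I\mapsto G(F(I))]$.

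For (2), first let $\mathcal L$ be closed, and let $M'\in\mathcal L$ be a maximum recovery of $[F]$. By Fact 1 and monotonicity of $F$, the solutions for $I$ under $[G]\circ[F]\circ M'$ form the set $\mathcal K_I$. Composing with $[H]$ gives $[E]$.

Now let $\mathcal L$ be saturated and CQ-closed. By Fact 1, it contains the mapping $R$ with $R(J)=\mathrm{Mod}(\mathrm{Th}(\mathrm{Back}_{[F]}(J)))$. For $J\supseteq G(I)$ we have $\mathrm{Back}_{[F]}(J)\subseteq\mathcal K_I$, with equality for $J=G(I)$. So the solutions for $I$ under $[G]\circ R$ form the set $\mathcal K_I^+=\mathrm{Mod}(\mathrm{Th}(\mathcal K_I))\supseteq\mathcal K_I$, and $[G]\circ R\in\mathcal L$.

We claim that $E(I)\subseteq H(K)$ for all $K\in\mathcal K^+_I$. This is clear if $\mathcal K_I$ is saturated. If $H$ is simple, then for each fact $f\in E(I)$ the condition $f\in H(K)$ is an assertion about $K$. It holds throughout $\mathcal K_I$ and therefore throughout $\mathcal K_I^+$. In both cases $[G]\circ R\circ[H]=[E]$, which is saturated and thus in $\mathcal L$. ∎

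**Inequality.** Let $I^{\ne}=I\cup\{\mathsf{Neq}(a,b)\mid a,b\in\mathrm{adom}(I),\ a\ne b\}$.

**Lemma 4.** *The function $I\mapsto I^{\ne}$ is available.*

*Proof.* We apply Lemma 3 with the intermediate schema $S\cup\{\mathsf{Neq},\mathsf{Same}\}$. All three functions copy $S$, and they have these further rules:
$$\begin{aligned}
G&:\ \mathsf{Dom}(x)\wedge\mathsf{Dom}(y)\to\mathsf{Neq}(x,y),\\
F&:\ \mathsf{Neq}(x,y)\to\mathsf V(x,y),\qquad \mathsf{Same}(x)\to\mathsf V(x,x),\\
H&:\ \mathsf{Neq}(x,y)\to\mathsf{Neq}(x,y).
\end{aligned}$$
For $a\neq b$, the fact $\mathsf V(a,b)$ can only come from $\mathsf{Neq}(a,b)$. So every $K\in\mathcal K_I$ contains $I^{\ne}$. Moreover, $I^{\ne}\cup\{\mathsf{Same}(a)\mid a\in\mathrm{adom}(I)\}$ belongs to $\mathcal K_I$, and $H$ maps it to $I^{\ne}$. Finally, $H$ is simple. ∎

**One Guessed Relation.** Inverting several rules with the same head forces a case distinction. This effect is familiar from hardness proofs for certain answers (Schaerf 1993; Abiteboul and Duschka 1998).

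**Lemma 5.** *Let $\Phi$ have one guessed relation and no inequalities, and let $Q=\mathrm{Unsat}(\Phi)$. There are GAV functions $G$, $F$ and a simple GAV function $H$ such that, with $\mathcal K_I$ as in Lemma 3, $F_Q(I)$ is the least element of $\{H(K)\mid K\in\mathcal K_I\}$ for every $I$. In particular, $Q$ is available.*

*Proof.* Let $X$ be the guessed relation. We use relations $\mathsf{Pos}$ and $\mathsf{Neg}$ of the same arity as $X$. For each clause $c$, with premise $\alpha_c$ and variables $\vec x_c$, we use relations $\mathsf C_c$ and $\mathsf V_c$. All three functions copy $S$, and they have these further rules:
$$\begin{aligned}
G&:\ \alpha_c\wedge\mathsf{Dom}(\vec x_c)\to\mathsf C_c(\vec x_c),\qquad \mathsf{Dom}(\vec u)\to\mathsf{Pos}(\vec u),\qquad \mathsf{Dom}(\vec u)\to\mathsf{Neg}(\vec u),\\
F&:\ \mathsf C_c(\vec x_c)\wedge\mathsf{Pos}(\vec y)\to\mathsf V_c(\vec x_c)\quad\text{for each disjunct }X(\vec y)\text{ of }c,\\
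&\phantom{:}\ \ \mathsf C_c(\vec x_c)\wedge\mathsf{Neg}(\vec y)\to\mathsf V_c(\vec x_c)\quad\text{for each disjunct }\neg X(\vec y)\text{ of }c,\\
H&:\ \mathsf{Pos}(\vec u)\wedge\mathsf{Neg}(\vec u)\to\mathsf{Goal}.
\end{aligned}$$
Call a ground clause $c(\vec a)$ over $\mathrm{adom}(I)$ *active* if its premise holds in $I$. Then $K\in\mathcal K_I$ iff $I\subseteq K$ and, for every active $c(\vec a)$, the instance $K$ contains $\mathsf C_c(\vec a)$ and records one disjunct of $c(\vec a)$ in $\mathsf{Pos}$ or $\mathsf{Neg}$.

If such a $K$ has disjoint $\mathsf{Pos}$ and $\mathsf{Neg}$, then interpreting $X$ by $\mathsf{Pos}$, restricted to $\mathrm{adom}(I)$, shows that $I$ satisfies $\Phi$. So for $I\in Q$, every $H(K)$ contains $I\cup\{\mathsf{Goal}\}$, with equality for $K=G(I)$.

For $I\notin Q$, take a successful guess for $X$. Add to $I$ the facts $\mathsf C_c(\vec a)$ for the active clauses, and store $X$ and its complement in $\mathsf{Pos}$ and $\mathsf{Neg}$. This gives $K\in\mathcal K_I$ with $H(K)=I$. ∎

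**Proving Theorem 2.** Let $\Phi$ have guessed relations $X_1,\dots,X_r$ of arity at most $k$, and let $Q=\mathrm{Unsat}(\Phi)$. We define a program $\Phi'$ over $S\cup\{\mathsf{Neq}\}$ with one guessed relation $X$ of arity $2+r+k$. Take fresh variables $u,v$. Add $\mathsf{Neq}(u,v)$ to every premise, replace inequalities by $\mathsf{Neq}$-atoms, and replace each $X_i(\vec x)$ by
$$X(u,v,t_1,\dots,t_r,\vec x,u,\dots,u),\qquad\text{where } t_i=v \text{ and } t_j=u \text{ for } j\ne i.$$
If $u$ and $v$ take distinct values, the resulting tuple determines these values, the index $i$, and the values of $\vec x$. Hence the active ground clauses of $\Phi'$ on $I^{\ne}$ are disjoint copies of those of $\Phi$ on $I$, one for each pair of distinct values. So $I^{\ne}\in\mathrm{Unsat}(\Phi')$ iff $I\in Q$ and $I$ has at least two values.

Up to isomorphism, $Q$ has finitely many members with one value. Replacing that value by a variable turns each of them into the body of a rule with head $\mathsf{Goal}$. These rules are sound for $Q$ by monotonicity. We obtain $F_Q$ by applying first $I\mapsto I^{\ne}$, then $F_{\mathrm{Unsat}(\Phi')}$, and then the GAV function that has these rules and copies $S$ and $\mathsf{Goal}$. Lemmas 3–5 show that it is available. ∎

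## 4 Reaching Undecidable Queries

The queries of Section 3 are in coNP, since their guesses range over the given values. We now invert mappings that already compute a query. This lets us quantify over auxiliary structures of unbounded size.

**Theorem 6.** *Every monotone query in $\Pi^0_1$ is available.*

The quantification step is captured by the next lemma, which we use again in Section 5.

**Lemma 7.** *Let $S$ and $W$ be disjoint schemas with positive arities, let $\Theta$ be a non-empty set of Boolean CQs over $W$, and let $A=\mathrm{Mod}(\Theta)\subseteq\mathrm{Inst}(S\cup W)$. Let $P$ and $Q$ be monotone queries over $S\cup W$ and $S$, respectively, such that:*

- *(a) if $K\in A$ and $K_S\in Q$, then $K\in P$;*
- *(b) every non-empty $I\notin Q$ equals $K_S$ for some $K\in A\setminus P$.*

*If $A$ and $P$ are available, then so is $Q$.*

*Proof.* Define
$$\begin{aligned}
G(I)&=I\cup\{R(a,\dots,a)\mid R\in W,\ a\in\mathrm{adom}(I)\},\\
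F(K)&=K_S\cup\{\mathsf{Goal}\mid K\in A\},\\
H(K)&=K_S\cup\{\mathsf{Goal}\mid K\in P\}.
\end{aligned}$$
The function $G$ is GAV. The functions $F$ and $H$ arise from $F_A$ and $F_P$ by dropping $W$, so they are available by Lemma 3(1).

For $I\ne\emptyset$, the instance $G(I)$ satisfies every Boolean CQ over $W$. Hence $\mathcal K_I=\{K\in A\mid I\subseteq K\}=\mathrm{Mod}(I\cup\Theta)$. Also $\mathcal K_\emptyset=\mathrm{Mod}(\emptyset)$. So all $\mathcal K_I$ are saturated.

By Lemma 3(2), it remains to show that $F_Q(I)$ is the least element of $\{H(K)\mid K\in\mathcal K_I\}$. Every such $H(K)$ contains $I$. If $I\in Q$, then it also contains $\mathsf{Goal}$ by (a) and monotonicity of $Q$, and $H(G(I))=F_Q(I)$. If $I\notin Q$ is non-empty, (b) gives $K\in\mathcal K_I$ with $H(K)=I$. For $I=\emptyset$, take $K=\emptyset$. ∎

**Obtaining Space.** Fix a monotone query $Q\in\Pi^0_1$ over $S$. Let $W$ consist of a binary relation $\mathsf{Next}$, and let $\Theta$ say, for each $\ell\ge1$, that there is a $\mathsf{Next}$-walk of length $\ell$. Instances are finite, so $A=\mathrm{Mod}(\Theta)$ consists of those with a $\mathsf{Next}$-cycle. Thus $A=\mathrm{Unsat}(\Phi_{\mathrm{acyc}})$ for the program
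$$\Phi_{\mathrm{acyc}}:\quad \mathsf{Next}(x,y)\to X(x,y),\qquad X(x,y)\wedge X(y,z)\to X(x,z),\qquad\neg X(x,x).$$
By Theorem 2, $A$ is available. The cycle will provide the space for a computation.

**Checking a Computation.** A *successor structure* consists of distinct elements $a_1,\dots,a_m$ with $m\geq1$, an $S$-instance over these elements, and the relations $\mathsf{First}$, $\mathsf{Succ}$ and $\mathsf{Last}$ of this order. We use the following classical result (Papadimitriou 1985; see Dantsin et al. 2001).

**Fact 8.** *For every polynomial-time, isomorphism-closed class $\mathcal C$ of successor structures, there is a Datalog program with negation only on input relations that derives a fact for a distinguished relation $\mathsf{Bad}$ exactly on the members of $\mathcal C$.*

The complements of $\mathsf{First}$, $\mathsf{Succ}$, $\mathsf{Last}$ and equality are definable in Datalog on successor structures. So we may assume that only relations of $S$ are negated. We may also assume that all derived relations have positive arity and that $\mathsf{Bad}$ is unary.

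Take a Turing machine that halts exactly on the instances outside $Q$. Let $\mathcal C$ contain a successor structure of size $m$ if the machine does not halt within $m$ steps on its $S$-instance, with each $a_i$ renamed to $i$. Let $\Pi$ be the program from Fact 8.

We let a guess program choose both an order and a superset of the data. Guessing too many facts does no harm when the query is monotone. This technique is due to Rudolph and Thomazo (2015) and Bourgaux et al. (2021), who use it for homomorphism-closed queries.

The program $\Phi$ over $S\cup W$ has the following clauses, where all relations outside $S\cup W$ are guessed:
$$\begin{aligned}
&\mathsf{Next}(x,y)\to\mathsf{First}(y)\vee\mathsf{Succ}(x,y) &&(1)\\
&\mathsf{Next}(x,y)\wedge\mathsf{First}(y)\to\mathsf{Last}(x)&&(2)\\
&\mathsf{Succ}(x,y)\to\mathsf{Lt}(x,y),\quad \mathsf{Lt}(x,y)\wedge\mathsf{Lt}(y,z)\to\mathsf{Lt}(x,z),\quad\neg\mathsf{Lt}(x,x)&&(3)\\
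&\mathsf{First}(x)\wedge v\ne x\to\mathsf{Off}(v,x)&&(4)\\
&\mathsf{Off}(v,x)\wedge\mathsf{Succ}(x,y)\wedge v\ne y\to\mathsf{Off}(v,y)&&(5)\\
&\mathsf{Off}(v,x)\to\neg\mathsf{Last}(x)&&(6)\\
&R(\vec x)\to R^*(\vec x)\quad\text{for each }R\in S&&(7)\\
&\neg\mathsf{Bad}(x),\quad\text{and the rules of }\Pi\text{ with each }R\in S\text{ replaced by }R^*.&&(8)
\end{aligned}$$

Let $P=\mathrm{Unsat}(\Phi)$, which is available by Theorem 2. The next two lemmas establish conditions (a) and (b) of Lemma 7.

**Lemma 9.** *If $K$ has a $\mathsf{Next}$-cycle and satisfies $\Phi$, then $K_S\notin Q$.*

*Proof.* Fix a successful guess and a simple $\mathsf{Next}$-cycle. By (1) and (3), some node $a_1$ of the cycle is in $\mathsf{First}$. Follow the cycle from $a_1$ and stop just before the next node in $\mathsf{First}$, which may be $a_1$ itself. This yields distinct nodes $a_1,\dots,a_m$. By (1) and (2), we have $\mathsf{Succ}(a_i,a_{i+1})$ for $i<m$, and $\mathsf{Last}(a_m)$.

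If some $v\in\mathrm{adom}(K)$ differed from all $a_i$, then (4) and (5) would give $\mathsf{Off}(v,a_m)$, contradicting (6). So $\mathrm{adom}(K)=\{a_1,\dots,a_m\}$.

Let $J$ be the $S$-instance given by the relations $R^*$, and let $\mathfrak A$ be the successor structure on $a_1,\dots,a_m$ with instance $J$. The three order relations of $\mathfrak A$ are contained in their guessed versions and occur only positively in the rule bodies of $\Pi$. By (8), the guessed relations are therefore closed under the rules of $\Pi$ on $\mathfrak A$, and so contain its least fixed point. Since $\mathsf{Bad}$ is empty, $\mathfrak A\notin\mathcal C$.

Thus the machine halts on a copy of $J$, and $J\notin Q$. By (7), $K_S\subseteq J$, so $K_S\notin Q$. ∎

**Lemma 10.** *Every non-empty $I\notin Q$ equals $K_S$ for some $K$ that has a $\mathsf{Next}$-cycle and satisfies $\Phi$.*

*Proof.* List the values of $I$ as $a_1,\dots,a_k$. The machine halts on the corresponding renamed copy of $I$ within $m$ steps, for some $m\ge k$. Add fresh values $a_{k+1},\dots,a_m$ to obtain a successor structure $\mathfrak A\notin\mathcal C$ with instance $I$. Let $K$ consist of $I$ and the $\mathsf{Next}$-cycle $a_1,\dots,a_m,a_1$.

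Guess $\mathsf{First}$, $\mathsf{Succ}$ and $\mathsf{Last}$ as in $\mathfrak A$, and put $R^*=R$. Put $\mathsf{Lt}(a_i,a_j)$ and $\mathsf{Off}(a_j,a_i)$ exactly for $i<j$. Interpret the derived relations of $\Pi$ by its least fixed point. Then (1)–(8) hold. ∎

Together with Lemma 7, this proves Theorem 6.

## 5 Climbing the Arithmetical Hierarchy

A further application of Lemma 7 adds one quantifier alternation. The auxiliary structure is now a finite automaton that must accept a prescribed set of words. Although this set may be undecidable, each single word outside it can be avoided by some finite automaton.

**Lemma 11.** *Let $n\ge1$. If all monotone queries in $\Pi^0_n$ are available, then so are all monotone queries in $\Pi^0_{n+1}$.*

*Proof.* Let $Q\in\Pi^0_{n+1}$ be a monotone query over $S$. If $Q$ is empty, then $F_Q$ is a GAV function, so assume that it is not.

Fix an injective, computable encoding $\langle J,m\rangle\in\{0,1\}^+$ of pairs of an $S$-instance and a number, with decidable range. There is a $\Sigma^0_n$ set $B$ of such codes with
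$$J\in Q\iff\langle J,m\rangle\in B\ \text{ for all }m .$$

Let $W$ have unary relations $\mathsf{Init},\mathsf{Fin}$ and binary relations $\mathsf T_0,\mathsf T_1$. For a word $w=w_1\cdots w_\ell\in\{0,1\}^+$, let
$$q_w=\exists x_0\cdots x_\ell.\ \mathsf{Init}(x_0)\wedge\bigwedge_{i=1}^{\ell}\mathsf T_{w_i}(x_{i-1},x_i)\wedge\mathsf{Fin}(x_\ell).$$
Then $L(K)=\{w\mid K\models q_w\}$ is the set of non-empty words accepted by $K_W$, viewed as a finite automaton. Let $\Theta=\{q_w\mid w\in B\}$, which is non-empty, and consider
$$\begin{aligned}
A&=\mathrm{Mod}(\Theta)=\{K\mid B\subseteq L(K)\},\\
P&=\{K\mid \langle J,m\rangle\in L(K)\text{ for all }m\text{ and all }J\text{ that contain an isomorphic copy of }K_S\}.
\end{aligned}$$
Both are monotone queries. For $P$, note that enlarging $K$ enlarges $L(K)$ and leaves fewer instances $J$ to consider. We have $K\in A$ iff every word is outside $B$ or inside $L(K)$, so $A\in\Pi^0_n$. Also $P\in\Pi^0_1$. Hence both are available.

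We check the conditions of Lemma 7. For (a), let $K\in A$ and $K_S\in Q$. Every $J$ that contains a copy of $K_S$ is in $Q$. So all its codes lie in $B\subseteq L(K)$, and $K\in P$.

For (b), let $I\notin Q$ and choose $m$ with $\langle I,m\rangle\notin B$. Let $K$ consist of $I$ and a finite automaton for $\{0,1\}^+\setminus\{\langle I,m\rangle\}$. Then $K_S=I$ and $K\in A\setminus P$. ∎

It remains to see that the operators force nothing beyond the hierarchy.

**Lemma 12.** *The arithmetical mappings form a closed class. The saturated arithmetical mappings form a CQ-closed class.*

*Proof.* Both classes contain the GAV mappings. Composition, $\mathrm{Back}$, $\mathrm{Th}$ and $\mathrm{Mod}$ are defined by quantification over finite objects, so they preserve being arithmetical. This settles composition in both cases.

Let $M$ be arithmetical with a maximum recovery $M'$, and define the arithmetical mapping
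$$M^*(J)=\{K\mid K\in\mathrm{Back}_M(I)\text{ for all }I\text{ with }J\in M(I)\}.$$
By Fact 1, $M'\subseteq M^*$. Hence $\mathrm{Back}_M(I)\subseteq(M\circ M^*)(I)$ for $I\in\mathrm{dom}(M)$. The converse inclusion holds by definition, so $M^*$ is a maximum recovery.

If $M'$ is a CQ-maximum recovery instead, replace $\mathrm{Back}_M(I)$ by $\mathrm{Mod}(\mathrm{Th}(\mathrm{Back}_M(I)))$ in the definition of $M^*$. Then $M^*$ is saturated and arithmetical, and again $M'\subseteq M^*$. This gives $\mathrm{Th}((M\circ M^*)(I))\subseteq\mathrm{Th}(\mathrm{Back}_M(I))$, and the converse holds by definition. By Fact 1, $M^*$ is a CQ-maximum recovery. ∎

An arithmetical mapping can only express an arithmetical query. Theorem 6 and Lemmas 11 and 12 therefore yield our main result.

**Theorem 13.** *For a monotone query $Q$, the following are equivalent:*

1. *$Q$ is arithmetical.*
2. *Every closed class contains a mapping that expresses $Q$.*
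3. *Every saturated CQ-closed class contains a mapping that expresses $Q$.*

## 6 Limitations of Unsaturated Languages

A CQ-closed class that is not saturated may represent a composition by any CQ-equivalent mapping. This choice can change what a later inversion recovers, so Lemma 3 no longer applies. We show that the freedom does not suffice to retain the properties on which data exchange rests.

A set of solutions for $I$ is *universal* if every solution for $I$ receives a homomorphism from one of its members. Every Boolean CQ that is true throughout such a set is certain. We do not require the homomorphisms to fix any values, which only strengthens the result.

**Theorem 14.** *Let $\mathcal L$ be any CQ-closed class.*

1. *$\mathcal L$ contains a mapping that expresses a coNP-hard query.*
2. *If every member of $\mathcal L$ has a CQ-maximum recovery, then $\mathcal L$ contains a mapping under which some instance has no finite universal set of solutions.*

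The idea is to pass through a target schema with only nullary relations, where CQ-equivalence leaves almost no choice.

**Lemma 15.** *Let $\Phi$ have one guessed relation and no inequalities. Every CQ-closed class $\mathcal L$ contains a mapping $N$ that expresses $\mathrm{Unsat}(\Phi)$, has the target schema $\{\mathsf{Goal},\mathsf{Never}\}$ of two nullary relations, and never makes $\mathsf{Never}$ certain.*

*Proof.* Take $G$ and $F$ from Lemma 5, and let $q=\exists\vec u.\,\mathsf{Pos}(\vec u)\wedge\mathsf{Neg}(\vec u)$. Let $H_0$ be the GAV function into $\{\mathsf{Goal},\mathsf{Never}\}$ whose only rule derives $\mathsf{Goal}$ from $q$. Let $M'\in\mathcal L$ be a CQ-maximum recovery of $[F]$. Choose $N_1,N_2,N\in\mathcal L$ that are CQ-equivalent to $[F]\circ M'$, $N_1\circ[H_0]$ and $[G]\circ N_2$, respectively.

By Fact 1, $\mathrm{Th}(N_1(J))=\mathrm{Th}(\mathrm{Back}_{[F]}(J))\subseteq\mathrm{Th}(\{J\})$. Some assertion fails in $J$, so $N_1(J)\neq\emptyset$. Hence $N_2$ never makes $\mathsf{Never}$ certain, and it makes $\mathsf{Goal}$ certain for $J$ iff $q$ holds throughout $\mathrm{Back}_{[F]}(J)$.

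Taking the union over all $J\supseteq G(I)$, we see that $N$ never makes $\mathsf{Never}$ certain, and makes $\mathsf{Goal}$ certain for $I$ iff $q$ holds throughout $\mathcal K_I$. By Lemma 5, this means $I\in\mathrm{Unsat}(\Phi)$. ∎

*Proof of Theorem 14.* For (1), apply Lemma 15 to the clauses
$$C(x,y,z)\to X(x)\vee X(y)\vee X(z),\qquad C(x,y,z)\to\neg X(x)\vee\neg X(y)\vee\neg X(z).$$
Their satisfiability is the NP-complete positive not-all-equal 3-SAT problem (Schaefer 1978).

For (2), apply Lemma 15 to $\Phi_{\mathrm{acyc}}$ over the schema $\{\mathsf{Next}\}$. Then $N$ expresses the set $Q$ of directed graphs with a cycle. For $I\in Q$, the set $N(I)$ is either $\{\{\mathsf{Goal}\}\}$ or $\{\{\mathsf{Goal}\},\{\mathsf{Goal},\mathsf{Never}\}\}$. Choose $I\in Q$ for which it is as large as possible. Every $K\notin Q$ has a solution without $\mathsf{Goal}$, so $\mathrm{Back}_N(I)=Q$.

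Let $N'\in\mathcal L$ be a CQ-maximum recovery of $N$, and let $M\in\mathcal L$ be CQ-equivalent to $N\circ N'$. By Fact 1, $\mathrm{Th}(M(I))=\mathrm{Th}(Q)$. So every solution for $I$ under $M$ has walks of all lengths, and therefore a cycle.

Given finitely many solutions, choose a cycle in each and let $\ell$ be the product of their lengths. All these solutions satisfy the CQ stating that there is a closed walk of length $\ell$. This CQ fails on the cycle of length $\ell+1$, which belongs to $Q$, so it is not certain. Hence the given solutions are not universal. ∎

**Tgds with Inequalities.** Arenas et al. (2009b) state that every mapping given by st-tgds has a CQ-maximum recovery given by finitely many tgds whose premises may use inequalities and a test for constants. Such a recovery would make the certain answers of a round trip tractable, in conflict with Lemma 5 unless P = NP. A small example shows unconditionally that the statement cannot hold.

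**Proposition 16.** *Some GAV mapping has no CQ-maximum recovery of this form.*

*Proof.* Let $F$ copy a binary relation $E$ and have the further rules
$$A(x)\to V(x),\quad B(x)\to V(x),\quad A(x)\wedge S(x)\to S'(x),\quad B(x)\wedge T(x)\to T'(x).$$
Let $q=\exists x,y.\,A(x)\wedge E(x,y)\wedge B(y)$. Let $I_n$ consist of an $E$-path $a_0,\dots,a_n$, the facts $A(a_i)$ for $i<n$, and $B(a_n)$, $S(a_0)$, $T(a_n)$.

If $F(I_n)\subseteq F(K)$, then $K$ contains the path, $A(a_0)$ and $B(a_n)$, and every $a_i$ is in $A$ or in $B$. So $K\models q$. By Fact 1, $q$ is certain for $I_n$ under $[F]\circ M'$, for every CQ-maximum recovery $M'$.

Suppose that $M'$ has the stated form. Then $q$ holds in the result of chasing $F(I_n)$ with $M'$. A match of $q$ uses at most three rule applications, each of which depends on a bounded number of facts of $I_n$. So $q$ is already certain for some $I'\subseteq I_n$ of size bounded independently of $n$.

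For large $n$, the instance $I'$ misses an edge $E(a_i,a_{i+1})$. Obtain $K$ from $I_n$ by deleting that edge and moving all $a_j$ with $j>i$ from $A$ to $B$. Then $F(I')\subseteq F(K)$ and $K\not\models q$, contradicting Fact 1. ∎

## 7 Discussion and Conclusion

We have determined the expressive power that closure under composition and inversion forces on a mapping language. Since Theorem 13 makes no assumption on syntax, it excludes all effective candidates at once.

**Theorem 17.** *Let $\mathcal L$ be closed, or saturated and CQ-closed. For every $n\ge1$, $\mathcal L$ contains a mapping that is not in $\Sigma^0_n$ and for which deciding whether a fixed fact is certain lies outside $\Sigma^0_n\cup\Pi^0_n$.*

*Proof.* Take an arithmetical set $Y\notin\Sigma^0_n\cup\Pi^0_n$ of positive integers. The directed graphs that contain a simple cycle with length in $Y$ form an arithmetical monotone query $Q$. The cycle of length $\ell$ belongs to $Q$ iff $\ell\in Y$, so $Q\notin\Sigma^0_n\cup\Pi^0_n$. By Theorem 13, some $M\in\mathcal L$ expresses $Q$. If $M$ were in $\Sigma^0_n$, then $Q$ would be in $\Pi^0_n$. ∎

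In particular, no language with decidable solution checking is closed. This covers SO tgds and their extensions by disjunction, inequality or negation, as well as full second-order logic over the active domain. Closed languages do exist by Lemma 12, but they necessarily reach every level of the arithmetical hierarchy.

Two cases lie outside our results. First, we do not know whether an unsaturated CQ-closed class can have decidable certain answers. By Theorem 14, query answering in such a class would be coNP-hard, and if all its members were invertible it would lack finite universal solutions. Second, our arguments do not apply to Fagin-inverses or quasi-inverses, which need not exist for the mappings that we invert.
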